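\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Range characterization and null designs]{Radon transform on finite Grassmannians: Range characterization and integral null designs}
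\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Graver--Jurkat and Wilson, the lattice of null $t$-designs of $k$-subsets is generated by octahedra. For $k$-dimensional subspaces of $\mathbb F_q^n$, the part of the octahedra is played by the signed generators of hyperbolic quadrics. They generate the lattice of null $t$-designs if and only if the finite John equations characterize the range of the Radon transform with values in every divisible group. We prove that this is the case for $t\le1$ and all $q$. We also prove that it is never the case for $t\ge2$, $q\ge5$, $q\neq8$, and that the analogue of the Graver--Jurkat--Wilson theorem has counterexamples for every $q\ge3$. The index of the sublattice generated by the octahedra is always a power of the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The Radon transform on finite Grassmannians takes a function of $t$-dimensional subspaces of $\mathbb F_q^n$ and sums it over the subspaces contained in a given $k$-dimensional one. For $t=1$ and $k=2$ it is the X-ray transform of a finite projective space. Its matrix is the inclusion matrix of subspaces, which also defines the linear equations satisfied by subspace designs. We denote the transform by $R$ and the characteristic of $\mathbb F_q$ by $p$.

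One can ask about the rank of $R$, about its invariant factors, and about the relations satisfied by all functions $Rf$. The rank was found by Kantor \cite{Ka} in characteristic zero and by Frumkin and Yakir \cite{FY} in every characteristic other than $p$. For $t=1$, the invariant factors were computed by Chandler, Sin and Xiang \cite{CSX}. The present paper is about the third question. An integer relation between the values of $Rf$ is the same thing as a signed collection of $k$-subspaces that covers every $t$-subspace zero times in total. Such collections are called {\it null $t$-designs}. We describe the background informally here and give precise definitions in the next section.

For subsets of a finite set in place of subspaces, the answer has been known since 1973. Write a $k$-subset as a square-free monomial. Graver and Jurkat \cite{GJ} and Wilson \cite{W}, see also \cite{GLL}, showed that the null $t$-designs are generated over $\Z$ by the {\it octahedra}
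\[
(x_1-x_2)(x_3-x_4)\cdots(x_{2t+1}-x_{2t+2})\,x_{2t+3}\cdots x_{k+t+1}
\]
and their images under permutations. This description is an ingredient of Keevash's proof of the existence of designs \cite{Ke}.

There is a well-known subspace version of an octahedron. The maximal subspaces of a hyperbolic quadric in dimension $2t+2$ fall into two families, and the difference of the families is a null $t$-design. This example goes back to James \cite[Ch.~18]{Ja}. For $k=t+1$, Cho \cite{Ch1,Ch2} proved that its multiples are exactly the nonzero null designs of least support, see also \cite{KMP}. Krotov \cite{Kr} proved that the corresponding cones have the least volume for every $k$. We keep the name octahedra for these null designs. For $t=1$ and $k=2$, the relation given by an octahedron says that the sums of $Rf$ over the two reguli of a quadric surface are equal. Over the real numbers, the corresponding mean value property is the integral form of John's ultrahyperbolic equation \cite{Jo}. For this reason we call the relations given by octahedra the {\it John equations}.

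Do the octahedra generate all null designs of subspaces? With rational coefficients, the question belongs to ordinary representation theory. For lines in a three-dimensional projective space, the regulus condition appears already in the work of Cameron and Liebler \cite{CL}, see also \cite{BDD,FG}. In characteristic different from $p$, the kernels of inclusion maps are studied in James's theory of unipotent Specht modules \cite{Ja}. These methods require division by $p$, while design theory needs integer coefficients. In their proof of the existence of subspace designs, Keevash, Sah and Sawhney name the lack of an octahedral description of the lattices involved as a serious obstacle, and remark that no description of this kind seems to exist \cite[\S\S1.1, 2.4]{KSS}. To our knowledge, neither the integral statement nor its failure has been proved before.

We show that the answer depends on $t$. For $t=1$, the octahedra do generate the whole lattice, for all $q,k$ and $n$. Thus John's theorem holds in finite projective spaces for functions with values in an arbitrary divisible group. For $t\ge2$ and $q\ge5$, they generate a proper sublattice for all $k$ and $n$, with the possible exception of $(q,t)=(8,2)$. Counterexamples exist for $(q,t)=(8,2)$ and for $q=3,4$ as well, in high dimensions. In all cases the defect is a $p$-group. The last fact is close to James's theory, and we include a short direct proof. The main content of the paper is what happens at the prime $p$.

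The reason for the different answers can be seen in the proofs. For $t=1$, the John equations modulo $p$ yield binomial relations in a truncated polynomial ring, and the quotient can be bounded by counting monomials. For $t\ge2$, each of the two families of a quadric is the set of rational points of a Fano variety of large index. A theorem of Chevalley--Warning type then produces polynomial solutions of the John equations, and some of these are not Radon transforms.

Our results do not cover all small fields. In particular, the following question is left open: do the octahedra generate all null $t$-designs over $\mathbb F_2$ when $t\ge2$? The undecided cases are listed at the end of the paper.

\section{Preliminaries and statement of the main result}

Throughout the paper, $F$ is the field with $q=p^h$ elements, $\Fb$ is its algebraic closure, $V=F^n$, and $\N=\{0,1,2,\dots\}$.

\subsection{The Radon transform and null designs}

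Let $\Gr_k(V)$ be the set of $k$-dimensional subspaces of $V$. Its cardinality is the Gaussian coefficient $\qb nk$. Let $M_k$ be the free abelian group with the basis $[L]$, $L\in\Gr_k(V)$. For $0\le t\le k\le n-t$, define
\[
\partial:M_k\to M_t,\qquad \partial[L]=\sum_{T\in\Gr_t(L)}[T].
\]
The lattice of {\it null $t$-designs} is $K=K(t,k,n)=\ker\partial$. By Kantor's theorem \cite{Ka}, $\partial$ has rank $\qb nt$. In other words, $\partial M_k$ has finite index in $M_t$.

A function $g$ on $\Gr_k(V)$ with values in an abelian group extends additively to $M_k$. Its value on $Z\in M_k$ is denoted by $\la g,Z\ra$. The {\it Radon transform} of a function $f$ on $\Gr_t(V)$ is
\[
Rf(L)=\la f,\partial[L]\ra=\sum_{T\in \Gr_t(L)}f(T)\qquad\big(L\in\Gr_k(V)\big).
\]

\subsection{Octahedra and the John equations}

Let $0\le t<k<n-t$. Choose subspaces $U\subset W\subset V$ with
\[
\dim U=k-t-1,\qquad \dim W=k+t+1,
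\]
and a quadratic form $Q$ on $W/U$ which equals $x_0y_0+\dots+x_ty_t$ in some coordinates. A {\it generator} is a subspace $L\in\Gr_k(V)$ such that $U\subset L\subset W$ and $Q$ vanishes on $L/U$.

We use the following standard facts \cite[Ch.~11]{Ta}. The form $Q$ does not vanish on any subspace of dimension $t+2$. The generators form two families, and $L,L'$ belong to the same family if and only if $\dim L/(L\cap L')$ is even. If $B$ is the polar form of $Q$ and $Q(v)\ne0$, then the reflection $x\mapsto x-B(x,v)Q(v)^{-1}v$ interchanges the families.

Set $\varepsilon(L)=1$ on one family and $\varepsilon(L)=-1$ on the other. The sum over all generators
\[
\omega=\sum_L\varepsilon(L)[L]\in M_k
\]
is called a {\it $t$-octahedron}. Let $O=O(t,k,n)$ be the subgroup of $M_k$ generated by all $t$-octahedra. We put $O=0$ if $k=t$ or $k=n-t$. The {\it John equations} for a function $g$ on $\Gr_k(V)$ are
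\begin{equation}
\la g,\omega\ra=0\quad\mbox{for every $t$-octahedron }\omega.
\label{2.1}
\end{equation}
For a field $\Lambda$, we denote by $S_\Lambda(t,k,n)$ the space of $\Lambda$-valued solutions of \eqref{2.1}. It is invariant under $GL(V)$.

\begin{proposition}\label{P2.1}
The inclusion $O\subset K$ holds, and for every field $\Lambda$,
\begin{equation}
\dim S_\Lambda(t,k,n)=\qb nt+\dim\Hom(K/O,\Lambda).
\label{2.2}
\end{equation}
The equality $O=K$ holds if and only if, for every divisible abelian group $\mathbb D$, the range of $R$ on $\mathbb D$-valued functions is the set of all $\mathbb D$-valued solutions of \eqref{2.1}.
\end{proposition}

\begin{proof}
Let $T\in\Gr_t(W)$. The orthogonal complement of $(T+U)/U$ has dimension at least $t+2$, so it contains a vector $v$ with $Q(v)\ne0$. The reflection in $v$ is a sign reversing permutation of the generators containing $T$. Hence $\partial\omega=0$.

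Since $M_k/K$ is free of rank $\qb nt$, we have $M_k/O\cong (M_k/K)\oplus(K/O)$. This gives \eqref{2.2}.

Every homomorphism $\partial M_k\to\mathbb D$ extends to $M_t$. Therefore the range of $R$ is the annihilator of $K$. If $O\neq K$, then some homomorphism $M_k\to\Q/\Z$ vanishes on $O$ and does not vanish on $K$.
\end{proof}

\subsection{The main result}

\begin{theorem}[{\rm Main theorem}]\label{Th2.2}
Let $0\le t<k<n-t$.
\begin{enumerate}
\item[(1)] The quotient $K/O$ is a finite $p$-group.
\item[(2)] If $t\le1$, then $O=K$.
\item[(3)] If $t\ge2$, $q\ge5$ and $(q,t)\ne(8,2)$, then $O\ne K$.
\item[(4)] If $2^{(t-1)(q-1)}>q^t$, then $O\neq K$ as soon as $k$ and $n-k$ are sufficiently large in terms of $q$ and $t$.
\end{enumerate}
\end{theorem}

The inequality in (4) holds for $q=3$, $t\ge5$, for $q=4$, $t\ge4$, and for $(q,t)=(8,2)$. So the subspace analogue of the Graver--Jurkat--Wilson theorem is false for every $q\ge3$. For $q\ge5$, it is valid for all $k$ and $n$ exactly when $t\le1$. The positive part can be restated as follows.

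\begin{corollary}
Let $2\le k\le n-2$. A function on $\Gr_k(V)$ with values in a divisible group is the Radon transform of a function of projective points if and only if it satisfies the John equations with $t=1$. Two families of $k$-subspaces which cover each point equally often, for instance two spreads, differ by an integer combination of $1$-octahedra.
\end{corollary}

\section{Range characterization in characteristic different from $p$}

We first express a suspension of a $(t-1)$-octahedron through $t$-octahedra.

\begin{lemma}\label{L3.1}
Let $1\le t<k<n-t$. Let $\omega'=\sum\varepsilon(L')[L']\in M_{k-1}$ be the $(t-1)$-octahedron defined by a form $Q'$ on $W'/U$, and let $u,v\in V$ be linearly independent modulo $W'$. Set
\begin{equation}
Z=\sum_{L'}\varepsilon(L')\sum_{x\in W'/L'}\Big([L'+\la u+x\ra]-[L'+\la v+x\ra]\Big).
\label{3.1}
\end{equation}
Then $q^{2k+t-2}Z\in O(t,k,n)$.
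\end{lemma}

\begin{proof}
Here $\dim U=k-t-1$ and $\dim W'=k+t-1$. Put $W=W'\oplus\la u,v\ra$ and $Q(w+au+bv)=Q'(w)+ab$. Let $\omega$ be the corresponding $t$-octahedron. For a generator $L$ of $Q$, the dimension of $L\cap W'$ is $k-1$ or $k-2$.

In the first case, $L'=L\cap W'$ is a generator of $Q'$, and $L$ lies in its orthogonal complement $L'\oplus\la u,v\ra$. Hence $L=L'+\la u\ra$ or $L=L'+\la v\ra$. After a choice of the sign of $\omega$, these subspaces have the coefficients $\varepsilon(L')$ and $-\varepsilon(L')$ respectively.

Let $\Pi$ be the group of automorphisms of $W$ acting trivially on $W'$ and on $W/W'$. In the second case, the $\Pi$-orbit of $L$ is determined by $L\cap W'$. The reflection that interchanges $u$ and $v$ preserves $L\cap W'$ and changes the sign of $L$. Therefore the generators of the second kind cancel in the sum $\sum_{\gamma\in\Pi}\gamma\omega\in O$. Those of the first kind contribute $|W'|\,q^{k-1}Z$.
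\end{proof}

In the next proof we take the Fourier transform with respect to translations and read off equations on the subspace $y^\perp$ for each frequency $y$. For the Euclidean ray transform, this is done in \cite[Lemma 4.1]{KS}. For the use of characters of the translation group over finite fields, compare \cite{Ja,FY}.

\begin{theorem}\label{Th3.2}
Let $\Lambda$ be an algebraically closed field whose characteristic is not $p$. Then $\dim S_\Lambda(t,k,n)=\qb nt$ for $0\le t\le k\le n-t$.
\end{theorem}

\begin{proof}
By \eqref{2.2}, only the upper bound is needed. It is trivial for $k=t$ and for $k=n-t$. For $t=0$, the octahedra are the differences $[L]-[L']$ with $\dim L\cap L'=k-1$, so all solutions are constant. Let $1\le t<k<n-t$. We use induction on $n$.

Write $V=H\oplus\la u\ra$. Restriction to $\Gr_k(H)$ maps $S_\Lambda(t,k,n)$ to $S_\Lambda(t,k,n-1)$. Let $S'$ be the kernel. The additive group of $H$ acts on $S'$ through the linear maps that fix $H$ pointwise and send $u$ to $u+x$, $x\in H$. Choose a nontrivial character $\psi:F\to\Lambda^*$. Then $S'=\bigoplus_{y\in H^*}S'_y$, where the functions $g\in S'_y$ have the form
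\[
g\big(L'+\la u+x\ra\big)=\psi\big(y(x)\big)\,\widehat g(L')\qquad\big(L'\in\Gr_{k-1}(H),\ x\in H\big).
\]
Taking $x\in L'$, we see that $\widehat g(L')=0$ unless $L'$ lies in $y^\perp=\ker y$.

Let $\omega'\in M_{k-1}$ be a $(t-1)$-octahedron with $W'\subset y^\perp$. Since $\dim W'\le n-2$, there is a vector $v\in H\setminus W'$. The function $g$ vanishes on the subspaces $L'+\la v+x\ra$ in \eqref{3.1}. Lemma \ref{L3.1} now gives
\[
0=\la g,Z\ra=q^t\la\widehat g,\omega'\ra.
\]
Thus $\widehat g$ satisfies the John equations on $\Gr_{k-1}(y^\perp)$ with $t-1$ in place of $t$. The dimension of $y^\perp$ is $n-1$ for $y=0$ and $n-2$ otherwise. By the induction hypothesis,
\[
\begin{aligned}
\dim S_\Lambda(t,k,n)&\le\qb{n-1}t+\qb{n-1}{t-1}+(q^{n-1}-1)\qb{n-2}{t-1}\\
&=\qb{n-1}t+q^{n-t}\qb{n-1}{t-1}=\qb nt.
\end{aligned}
\]
\end{proof}

In characteristic $p$, the translations have no nontrivial characters and the factor in Lemma \ref{L3.1} vanishes. This case is the subject of the next two lemmas.

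\begin{lemma}[{\rm First main lemma}]\label{L3.3}
For $2\le k\le n-2$,
\[
\dim S_F(1,k,n)\le\frac{q^n-1}{q-1}.
\]
\end{lemma}

For $t\ge2$, put $D=(t-1)(q-1)$. Since $q-1$ divides $D$, a form of degree $D$ in the Pl\"ucker coordinates, evaluated on $F$-rational Pl\"ucker vectors, is a well defined function $\Gr_k(V)\to\Fb$. Let $\Pc=\Pc(t,k,n)$ be the space of these functions, and let $K^\perp$ be the space of $\Fb$-valued functions that annihilate $K$.

\begin{lemma}[{\rm Second main lemma}]\label{L3.4}
Let $2\le t<k<n-t$. Every function in $\Pc$ satisfies the John equations. Under the hypotheses of statement {\rm(3)} or {\rm(4)} of Theorem \ref{Th2.2}, the space $\Pc$ is not contained in $K^\perp$.
\end{lemma}

These lemmas are proved in Sections 4 and 5. We first derive the main theorem from them.

\begin{proof}[Proof of Theorem \ref{Th2.2}]
The group $K/O$ is finitely generated. By \eqref{2.2} and Theorem \ref{Th3.2}, it has no nonzero homomorphism to a field of characteristic different from $p$. This proves (1). For $t=0$, the solutions of \eqref{2.1} are constant over any field, so $\Hom(K/O,F)=0$ by \eqref{2.2}. For $t=1$, the same conclusion follows from Lemma \ref{L3.3}. Together with (1), this proves (2). The inequality in (4) implies $t\ge2$. In the cases (3) and (4), Lemma \ref{L3.4} provides a function that annihilates $O$ and does not annihilate $K$.
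\end{proof}

\section{Proof of Lemma \ref{L3.3}}

In this section $t=1$, $m=n-k$ and $S=S_F(1,k,n)$. We write $V=F^k\oplus F^m$ and $L_\infty=0\oplus F^m$. The complements of $L_\infty$ are the graphs $L_A=\{(z,zA)\mid z\in F^k\}$ of $k\times m$ matrices $A$. They form the {\it big cell}.

Let $U\oplus\la e_1,e_2\ra$ be a complement of $L_\infty$, with $\dim U=k-2$, and let $f_1,f_2\in L_\infty$ be linearly independent. Put $W=U\oplus\la e_1,e_2,f_1,f_2\ra$, and let $z_1,z_2,w_1,w_2$ be the corresponding coordinates on $W/U$. We abbreviate $[U+\la x,y\ra]$ to $[x,y]$. For $\lambda\in F^*$, the octahedron of the form $w_1w_2-\lambda z_1z_2$ is
\begin{equation}
\begin{aligned}
\omega_\lambda={}&\sum_{ss'=\lambda}\Big([e_1+sf_1,\,e_2+s'f_2]-[e_1+sf_2,\,e_2+s'f_1]\Big)\\
&+[e_1,f_2]+[e_2,f_1]-[e_1,f_1]-[e_2,f_2].
\end{aligned}
\label{4.1}
\end{equation}
Indeed, all $2(q+1)$ generators are listed here, and the signs are found by intersecting with $\la e_1,f_1\ra$. The terms of the first line belong to the big cell. The second line does not depend on $\lambda$.

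\begin{lemma}\label{L4.1}
The solutions $g\in S$ vanishing on the big cell form a space of dimension at most $\frac{q^k-1}{q-1}+\frac{q^m-1}{q-1}-1$.
\end{lemma}

\begin{proof}
Let $g$ be such a solution. We use the letter $X$ for $(k-1)$-subspaces with $X\cap L_\infty=0$ and the letter $P$ for one-dimensional subspaces of $L_\infty$. The sums $X+P$ are exactly the subspaces $L\in\Gr_k(V)$ with $\dim L\cap L_\infty=1$.

By \eqref{4.1}, the difference $g(X+P_1)-g(X+P_2)$ is the same for all hyperplanes $X$ of a given complement $L_A$. If $A-A'$ has rank one, then $L_A$ and $L_{A'}$ have a common hyperplane. Every $X$ lies in a complement. Hence the difference does not depend on $X$ at all. Fixing $P_0$, we get
\[
g(X+P)=a(P)+b(X),\qquad a(P_0)=0.
\]
Consequently $b(X)=b(X')$ whenever $X+P=X'+P$ for some $P$.

Each $X$ is the graph of a linear map from a hyperplane of $F^k$ to $L_\infty$. Adding to this map a rank one map with image $P$ does not change $X+P$. So $b(X)$ depends only on the hyperplane. Thus the restrictions of our solutions to the subspaces $X+P$ form a space of at most the stated dimension.

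It remains to show that $g=0$ if this restriction vanishes. We prove $g(L)=0$ by induction on $\dim L\cap L_\infty$, which may be assumed to be at least two. Write $L=U\oplus\la f_1,f_2\ra$ with independent $f_1,f_2\in L_\infty$. Choose $e_1,e_2$ independent modulo $L+L_\infty$ and put $W=L\oplus\la e_1,e_2\ra$. Then $W\cap L_\infty=L\cap L_\infty$. A $k$-subspace $L'\ne L$ between $U$ and $W$ does not contain both $f_1$ and $f_2$, so $L'\cap L_\infty$ is smaller than $L\cap L_\infty$. The John equation for a form on $W/U$ having $L$ as a generator gives $g(L)=0$.
\end{proof}

We turn to the big cell. Identifying $[L_A]$ with $[A]$, we regard the $F$-span of the big cell as the group algebra $\Ac$ of the additive group of $k\times m$ matrices. Let $I\subset\Ac$ consist of the elements annihilated by all $g\in S$. Translations of the big cell are induced by elements of $GL(V)$, so $I$ is an ideal. The restrictions of solutions to the big cell form a space of dimension $\dim\Ac/I$. In view of Lemma \ref{L4.1}, Lemma \ref{L3.3} will follow from the estimate
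\begin{equation}
\dim\Ac/I\le1+\frac{(q^k-1)(q^m-1)}{q-1}.
\label{4.2}
\end{equation}

The group algebra of the additive group of $F$ has a basis $x^{(0)},\dots,x^{(q-1)}$ defined by $[s]=\sum_is^ix^{(i)}$ for $s\in F$. Comparing coefficients in $[s][s']=[s+s']$, we find
\[
x^{(i)}x^{(i')}=\binom{i+i'}{i}x^{(i+i')},
\]
where the right-hand side is zero for $i+i'\ge q$. By Lucas's theorem, the algebra is generated by the elements $x_j=x^{(p^j)}$, $0\le j<h$, with the defining relations $x_j^p=0$. The dilation $[s]\mapsto[cs]$ multiplies $x_j$ by $c^{p^j}$. Applying this to each matrix entry, we obtain
\[
\Ac=F[x_{ab,j}]/(x_{ab,j}^p)\qquad(1\le a\le k,\ 1\le b\le m,\ j\in\Z/h\Z).
\]
We call $j$ the {\it level} of the variable $x_{ab,j}$, and the residue of $p^j$ modulo $q-1$ its {\it weight}. The weight of a monomial is the sum of the weights of its factors.

Let $\Bc=F[x_{b,j}]/(x_{b,j}^p)$ be the group algebra of $F^m$. For $\alpha\in\Bc$, let $\alpha_{(a)}\in\Ac$ be the image of $\alpha$ under the embedding of $F^m$ as the $a$th row.

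\begin{lemma}\label{L4.2}
Let $\alpha,\beta\in\Bc$ be non-constant monomials of the same weight $p^j$. Then
\begin{equation}
\alpha_{(a)}\beta_{(a')}-\beta_{(a)}\alpha_{(a')}\in I
\label{4.3}
\end{equation}
for all $a,a'$. The same statement holds for columns in place of rows.
\end{lemma}

\begin{proof}
For a matrix or a vector $E$, set
\[
\xi(E)=\sum_{s\in F^*}s^{-p^j}\big([sE]-[0]\big).
\]
Then $\xi(cE)=c^{p^j}\xi(E)$ for $c\in F$. We claim that
\begin{equation}
\xi(u_1v_1)\,\xi(u_2v_2)-\xi(u_1v_2)\,\xi(u_2v_1)\in I
\label{4.4}
\end{equation}
for all columns $u_1,u_2$ of height $k$ and all rows $v_1,v_2$ of length $m$.

The element \eqref{4.4} is zero if one of the two pairs is linearly dependent. Otherwise take $U=\{z\in F^k\mid zu_1=zu_2=0\}$, choose $e_1,e_2\in F^k$ with $e_iu_{i'}=\delta_{ii'}$, and put $f_i=v_i$. If $q>2$, then $\sum_{s\in F^*}s^{-p^j}=0$. Hence the terms $[0]$ cancel in $\xi$, and the second line of \eqref{4.1} cancels in $\sum_\lambda\lambda^{-p^j}\omega_\lambda$. The latter sum is therefore equal to the element \eqref{4.4}. If $q=2$, the element \eqref{4.4} is the sum of six subspaces. In the coordinates $z,w$ on $W/U$, they are given by
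\[
w=(z_1,0),\quad(0,z_2),\quad(z_1,z_2),\quad(0,z_1),\quad(z_2,0),\quad(z_2,z_1).
\]
These are the six generators of the form $(z_1+w_1+w_2)(z_2+w_1+w_2)+w_1w_2$. This proves \eqref{4.4}.

The elements $[v]-[0]$, $v\in F^m$, span the augmentation ideal of $\Bc$. The projection of $[v]-[0]$ to the eigenspace of the dilations with the character $c^{p^j}$ is $-\xi(v)$. Thus $\alpha$ and $\beta$ are linear combinations of the elements $\xi(v)$. Now \eqref{4.3} follows from \eqref{4.4} with coordinate vectors $u_1,u_2$. For columns, one takes coordinate vectors $v_1,v_2$.
\end{proof}

The rest of the argument is combinatorial. Similar bookkeeping of $p$-adic digits and carries is used in \cite{BS,CSX}.

A {\it table} is an array $r=(r_{a,j})$ of non-negative integers, where $a$ runs over a finite set of rows and $j\in\Z/h\Z$. We think of $r_{a,j}$ tokens of level $j$ and weight $p^j$ placed in the row $a$. The {\it sum} of the table is the vector $d\in\N^h$ with $d_j=\sum_ar_{a,j}$. Its {\it type} is the vector $\rho=(\rho_a)$, where $\rho_a=0$ if the row $a$ is empty, and otherwise $\rho_a\in\{1,\dots,q-1\}$ is the total weight of the row modulo $q-1$.

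A {\it carry} at level $j$ replaces $p$ tokens of level $j$ in one row by one token of level $j+1$ in the same row. The inverse operation is called {\it splitting} a token. A carry preserves the type, decreases the number of tokens, and subtracts the vector
\[
\kappa_j=p\,\mathbf 1_j-\mathbf 1_{j+1}
\]
from the sum, where $\mathbf 1_j$ are the coordinate vectors. The vectors $\kappa_j$ are linearly independent, since their determinant is $q-1$.

There is exactly one table of type $\rho$ admitting no carry. Its rows are the $p$-adic expansions of the numbers $\rho_a$. Denote its sum by $d^\rho$. The sum of any table of type $\rho$ can thus be written uniquely as
\begin{equation}
d=d^\rho+\sum_is_i\kappa_i,\qquad s\in\N^h.
\label{4.5}
\end{equation}
If the table admits a carry at level $j$, then $s_j\ge1$ and $d_j\ge p$.

\begin{lemma}\label{L4.3}
{\rm(a)} Let $d^*,s\in\N^h$ be nonzero and $d=d^*+\sum s_i\kappa_i$. Then $s_j\ge1$ and $d_j\ge p$ for some $j$.

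{\rm(b)} Let $\rho\ne0$. Every vector $d\in\N^h$ of the form \eqref{4.5} is the sum of a table of type $\rho$. If $s_j\ge1$ and $d_j\ge p$, this table can be chosen to admit a carry at level $j$.
\end{lemma}

\begin{proof}
(a) We have $d_j=d^*_j+ps_j-s_{j-1}$. If $s$ is constant, take $j$ with $d_j^*\ge1$. Otherwise take $j$ with $s_j>s_{j-1}$. In both cases $s_j\ge1$ and $d_j\ge(p-1)s_j+1\ge p$.

(b) We use induction on $\sum s_i$, the case $s=0$ being clear. Let $s_j\ge1$ and $d_j\ge p$. Such an index exists by (a). Then $d-\kappa_j\ge\mathbf 1_{j+1}$ coordinatewise. By the induction hypothesis, there is a table of type $\rho$ with the sum $d-\kappa_j$. Split one of its tokens of level $j+1$.
\end{proof}

A {\it move} takes two non-empty sets of tokens from two different rows, both of total weight $p^j$ modulo $q-1$ for some $j$, and interchanges them.

\begin{lemma}\label{L4.4}
Two tables of the same type and with the same sum are connected by a sequence of moves.
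\end{lemma}

\begin{proof}
Let $r$ and $r'$ be the tables. We use induction on the number of tokens. If one of them admits no carry, then $s=0$ in \eqref{4.5}. In this case the other admits no carry either, and $r=r'$. So assume that $r$ admits a carry at level $j$ and $r'$ at level $j'$.

Let $j=j'$. Perform the two carries, and mark the new token in the first table. By the induction hypothesis, a sequence of moves turns the first new table into the second one. Exchanging two tokens of level $j+1$ if necessary, we may assume that the marked token ends in the row where the carry of $r'$ was made. Now replace the marked token by $p$ tokens of level $j$ throughout the sequence. This gives a sequence of moves from $r$ to $r'$.

Let $j\ne j'$. Then $s_j,s_{j'}\ge1$ and $d-\kappa_j-\kappa_{j'}\ge\mathbf 1_{j+1}+\mathbf 1_{j'+1}$. By Lemma \ref{L4.3}(b), there is a table of the same type with the sum $d-\kappa_j-\kappa_{j'}$. Choose two of its tokens, of levels $j+1$ and $j'+1$, and split them. The resulting table has the sum $d$ and admits carries at both levels $j$ and $j'$. By the previous case, it is connected with $r$ and with $r'$.
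\end{proof}

\begin{proof}[Proof of Lemma \ref{L3.3}]
We have to prove \eqref{4.2}. To a formal monomial $\prod x_{ab,j}^{n_{ab,j}}$ we attach the row table $r_{a,j}=\sum_bn_{ab,j}$ and the column table $c_{b,j}=\sum_an_{ab,j}$. Every pair of tables with equal sums arises in this way. By Lemma \ref{L4.2},
\[
x_{ab,j}\,x_{a'b',j}\equiv x_{ab',j}\,x_{a'b,j}\pmod I.
\]
So the column indices of the factors of a given level can be permuted arbitrarily, and the class of the monomial in $\Ac/I$ depends only on $r$ and $c$. Denote it by $x(r,c)$. Lemma \ref{L4.2} also shows that $x(r,c)$ is not changed by a move in $r$ or in $c$. By Lemma \ref{L4.4}, it depends only on the types $\rho,\sigma$ of $r,c$ and on their common sum $d$.

If $r$ and $c$ both admit a carry at level $j$, then some monomial with these tables is divisible by a power $x_{ab,j}^p$. In this case $x(r,c)=0$.

Suppose that $d\ne0$ and $x(r,c)\ne0$. We show that $d$ is determined by $\rho$ and $\sigma$. Write
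\begin{equation}
d=d^\rho+\sum s_i\kappa_i=d^\sigma+\sum s'_i\kappa_i,
\label{4.6}
\end{equation}
and set $u_i=\min(s_i,s'_i)$ and $d^*=d-\sum u_i\kappa_i$. For each $j$, one of the numbers $s_{j-1}-u_{j-1}$ and $s'_{j-1}-u_{j-1}$ is zero. The corresponding expression in \eqref{4.6} shows that $d^*_j\ge0$. Also $\sum d^*_j\ge\sum d_j^\rho>0$.

If $u\ne0$, Lemma \ref{L4.3}(a) gives an index $j$ with $u_j\ge1$ and $d_j\ge p$. By Lemma \ref{L4.3}(b), there are tables of types $\rho$ and $\sigma$ with the sum $d$ that both admit a carry at level $j$. This contradicts $x(r,c)\ne0$. Hence $u=0$, and $s$ is the positive part of $s-s'$. By \eqref{4.6}, the vector $s-s'$ is determined by $\rho$ and $\sigma$. Therefore so is $d$.

We conclude that $\Ac/I$ is spanned by $1$ and at most one element for each pair of nonzero vectors $\rho\in\{0,\dots,q-1\}^k$ and $\sigma\in\{0,\dots,q-1\}^m$ with
\[
\sum\rho_a\equiv\sum\sigma_b\pmod{q-1}.
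\]
For a given $\rho$ and a given support of size $i\ge1$, there are $(q-1)^{i-1}$ such vectors $\sigma$. Summing over supports gives $(q^m-1)/(q-1)$ vectors $\sigma$ for each of the $q^k-1$ vectors $\rho$. This proves \eqref{4.2}.
\end{proof}

\section{Proof of Lemma \ref{L3.4}}

In this section $t\ge2$ and $D=(t-1)(q-1)$. We begin with the first assertion of the lemma. It rests on two known theorems.

The first is Fulton's trace formula \cite{Fu}. Let $Y$ be a projective variety over $F$, let $\Ec$ be a coherent sheaf on $Y$, and let $\phi:\Ec\to\Ec$ be an additive map with $\phi(f\sigma)=f^q\phi(\sigma)$ for all local functions $f$ and sections $\sigma$. Then
\begin{equation}
\sum_{y\in Y(F)}\operatorname{tr}\big(\phi\mid\Ec(y)\big)=\sum_i(-1)^i\operatorname{tr}\big(\phi\mid H^i(Y,\Ec)\big),
\label{5.1}
\end{equation}
where $\Ec(y)$ is the fiber at $y$.

The second is the Kodaira vanishing theorem for flag varieties, which is valid in every characteristic \cite[Theorems 1.2.9 and 2.2.5]{BK}. If $Y$ is the quotient of a semisimple group by a reduced parabolic subgroup and $\Lc$ is an ample line bundle on $Y$, then $H^i(Y,\Lc^{-1})=0$ for $i<\dim Y$.

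\begin{lemma}\label{L5.1}
The sum of a function $g\in\Pc$ over either family of generators of a $t$-octahedron is zero.
\end{lemma}

\begin{proof}
We may assume that $g$ is given by a form with coefficients in $F$. A family of generators is the set of $F$-points of a spinor variety $Y$, which is a flag variety of $SO_{2t+2}$. Let $\mathcal T$ be the bundle of rank $t+1$ on $Y$ with fibers $L/U$. The Pl\"ucker coordinates are sections of the ample bundle $\Lc=\det\mathcal T^*$. The tangent bundle of $Y$ is $\bigwedge^2\mathcal T^*$, so the canonical bundle is $\Lc^{-t}$.

Set $\Ec=\Lc^{-(t-1)}$. Since $t\ge2$, we have $H^i(Y,\Ec)=0$ for $i<\dim Y$. The top cohomology group is dual to $H^0(Y,\Lc^{-1})=0$. The form $g$ is a section of $\Ec^{-(q-1)}$, so $\phi(\sigma)=g\sigma^q$ maps $\Ec$ to itself. On the fiber at a rational point $L$, the map $\phi$ is multiplication by $g(L)$. Formula \eqref{5.1} gives $\sum_Lg(L)=0$.
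\end{proof}

The next lemma allows us to choose convenient dimensions.

\begin{lemma}\label{L5.2}
If $\Pc\not\subset K^\perp$ for the parameters $(t,k_0,n_0)$, then the same is true for $(t,k,n)$ whenever $k\ge k_0$ and $n-k\ge n_0-k_0$.
\end{lemma}

\begin{proof}
Choose $U\subset W\subset V$ with $\dim U=k-k_0$ and $\dim W/U=n_0$. By double counting, a null $t$-design in $W/U$ is a null $s$-design for every $s\le t$. Hence its inverse image in $W$ is a null $t$-design of $k$-subspaces. In a basis adapted to $U$ and $W$, the Pl\"ucker coordinates of $L/U$ are among those of $L$. So every function in $\Pc(t,k_0,n_0)$ is the restriction of a function in $\Pc(t,k,n)$.
\end{proof}

For statement (3) of Theorem \ref{Th2.2}, it now suffices to consider $k=r$ and $n=2r$, where $r=t+1\ge3$. Write $V=F^r\oplus F^r$ with coordinates $z_1,\dots,z_r,w_1,\dots,w_r$. Let $G=GL_r(F)$ act on the first summand in such a way that $z_1,\dots,z_r$ is the basis of the standard module, and trivially on the second one. We shall separate $\Pc$ from $K^\perp$ by a projective $\Fb G$-module. The construction of projective modules from tensor products with the Steinberg module is classical \cite[Chs.~9, 10]{Hu}.

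We need the following facts on finite dimensional rational modules of $GL_r(\Fb)$. Put $\delta=(r-1,\dots,1,0)$. For $\mu\in\Z^r$, let
\[
\chi(\mu)=\det\big(\zeta_i^{\mu_j+\delta_j}\big)\big/\det\big(\zeta_i^{\delta_j}\big),
\]
and call the multiset of the residues of the numbers $\mu_j+\delta_j$ modulo $p$ the {\it class} of $\mu$.

\begin{enumerate}
\item[(i)] The Weyl module with highest weight $\mu$ has the character $\chi(\mu)$, and it maps onto every module generated by a highest weight vector of weight $\mu$ \cite[II.2.13, II.5.10]{Jan}. For an arbitrary $\mu\in\Z^r$, either $\chi(\mu)=0$ or $\chi(\mu)=\pm\chi(\mu')$ with a dominant $\mu'$ of the same class.
\item[(ii)] Say that a module belongs to a class if the highest weights of all its composition factors do. By the linkage principle, every Weyl module belongs to one class, and every module is a direct sum of submodules belonging to distinct classes \cite[II.6.13, II.6.17]{Jan}.
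\item[(iii)] The Weyl module $\St$ with highest weight $(q-1)\delta$, called the Steinberg module, is projective over $G$ \cite[Ch.~9]{Hu}. By (i),
\begin{equation}
\ch\St=\prod_{i<j}\frac{\zeta_i^q-\zeta_j^q}{\zeta_i-\zeta_j}.
\label{5.2}
\end{equation}
\end{enumerate}

Assume that $q\ge5$ and $(q,t)\ne(8,2)$. Define $\nu\in\Z^r$ by
\begin{equation}
\nu=\begin{cases}
(q+1,2,\dots,2,-2)&\mbox{if }p\ge5,\\
(q+1,4,\dots,4,-2)&\mbox{if }p=3,\ q\ge9,\\
(q+1,5,\dots,5,-3)&\mbox{if }p=2,\ q\ge16,\\
(9,5,\dots,5,1,-3)&\mbox{if }q=8,\ r\ge4.
\end{cases}
\label{5.3}
\end{equation}
In each case $0\le\nu_i-\nu_{i+1}\le q-1$. Therefore the weight $\lambda=(q-1)\delta-\nu$ satisfies
\begin{equation}
D-2=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_r\ge2.
\label{5.4}
\end{equation}
Let $N$ be the simple module with highest weight $\nu$. Let $E$ be the direct summand of $\St\otimes N^*$ belonging to the class of $\lambda$. By (iii), $E$ is projective over $G$.

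\begin{lemma}\label{L5.3}
$\Hom_G(E,K^\perp)=0$.
\end{lemma}

\begin{proof}
For every symmetric Laurent polynomial $\sum m_\eta\zeta^{-\eta}$, the definition of $\chi$ gives
\[
\ch\St\cdot\sum m_\eta\zeta^{-\eta}=\sum m_\eta\,\chi\big((q-1)\delta-\eta\big).
\]
The class of $(q-1)\delta-\eta$ is the multiset of residues of $-\eta$. Let $\Omega$ be the set of those weights of $N$ that are congruent modulo $p$ to a permutation of $\nu$. This set is symmetric. Applying the last formula to $\ch N^*$ and selecting the terms of the class of $\lambda$, we obtain
\begin{equation}
\ch E=\ch\St\cdot\sum_{\eta\in\Omega}(\dim N_\eta)\,\zeta^{-\eta}.
\label{5.5}
\end{equation}

We claim that
\begin{equation}
\eta_r\not\equiv0\pmod{q-1}\qquad(\eta\in\Omega).
\label{5.6}
\end{equation}
Indeed, $-3\le\nu_r\le\eta_r\le\nu_1=q+1$. Since $q\ge5$, the only multiples of $q-1$ in this interval are $0$ and $q-1$. For odd $p$, no coordinate of $\nu$ is congruent to $0$ or $-1$ modulo $p$, and \eqref{5.6} follows. For $p=2$, we have $\nu=4\nu'+(1,\dots,1)$. So $N$ is the tensor product of the determinant and the second Frobenius twist of a simple module. Hence $\eta_r\equiv1\pmod4$, and \eqref{5.6} follows again.

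Let $\Gamma\subset G$ be the pointwise stabilizer of a hyperplane in the first summand of $V$. For each $c\in F^*$, $c\ne1$, it contains $q^{r-1}$ elements of determinant $c$, all conjugate in $G$ to $\operatorname{diag}(1,\dots,1,c)$. Its other nontrivial elements have order $p$. By \eqref{5.2}, the Brauer character of $\St$ equals $q^{\binom{r-1}2}$ on $\operatorname{diag}(1,\dots,1,c)$, and it equals $q^{\binom r2}=q^{r-1}q^{\binom{r-1}2}$ at the identity.

Since $E$ is projective over $\Gamma$, the dimension of $\Hom_\Gamma(E,\Fb)$ is the scalar product of Brauer characters over the $p$-regular elements \cite[\S18.1]{Se}. By \eqref{5.5} and \eqref{5.6},
\[
\dim\Hom_\Gamma(E,\Fb)=\frac{q^{\binom r2}}{|\Gamma|}\sum_{\eta\in\Omega}(\dim N_\eta)\sum_{\theta\in\mathbb C,\ \theta^{q-1}=1}\theta^{\eta_r}=0.
\]

The projection of any $T\in\Gr_t(V)$ to the first summand lies in a hyperplane, because $t<r$. So the stabilizer of $T$ contains a conjugate of $\Gamma$. By Frobenius reciprocity, there is no nonzero $G$-map from $E$ to the permutation module $\Hom(M_t,\Fb)$.

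Finally, $K^\perp\cong\Hom(\partial M_k,\Fb)$, and $\partial M_k$ is a $G$-invariant sublattice of finite index in $M_t$. Hence $K^\perp$ and $\Hom(M_t,\Fb)$ have the same composition factors \cite[\S15.2]{Se}. The lemma follows, since the functor $\Hom_G(E,\cdot)$ is exact.
\end{proof}

\begin{lemma}\label{L5.4}
$\Hom_G(E,\Pc)\ne0$.
\end{lemma}

\begin{proof}
For $0\le i\le r$, the Pl\"ucker coordinate
\[
\pi_i=z_1\wedge\dots\wedge z_i\wedge w_{i+1}\wedge\dots\wedge w_r
\]
is a highest weight vector of weight $(1,\dots,1,0,\dots,0)$ with $i$ ones. Put $\lambda_0=D$, $\lambda_{r+1}=0$ and
\[
\varphi=\prod_{i=0}^r\pi_i^{\lambda_i-\lambda_{i+1}}.
\]
By \eqref{5.4}, this is a form of degree $D$. It is a highest weight vector of weight $\lambda$. Let $C$ be the rational module generated by $\varphi$ in the space of forms. By (i) and (ii), $C$ belongs to the class of $\lambda$.

If $v$ is a highest weight vector of $N$, then $v\otimes\varphi$ is a highest weight vector of weight $(q-1)\delta$. By (i), it lies in the image of a homomorphism $\St\to N\otimes C$. The corresponding homomorphism $\St\otimes N^*\to C$ has $\varphi$ in its image. It vanishes on the summands of all other classes, so $\varphi$ lies in the image of $E$.

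Evaluation of forms is a $G$-map $C\to\Pc$. It does not annihilate $\varphi$, since $\varphi$ takes the value $1$ on the subspace $\{z=w\}$. The composition $E\to C\to\Pc$ is therefore nonzero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3.4}]
The first assertion follows from Lemma \ref{L5.1}. Under the hypotheses of statement (3) of Theorem \ref{Th2.2}, the second one follows from Lemmas \ref{L5.2}--\ref{L5.4}.

It remains to consider the case $2^D>q^t$. Since $\binom{2l}l\ge4^l/(2l+1)$, we can choose $l$ with $\binom{2l}l^D>q^{2tl}$, and then $b>t$ with
\begin{equation}
\binom{2l}l^{Db}>q^{tl(2b+D)}.
\label{5.7}
\end{equation}
By Lemma \ref{L5.2}, it suffices to treat $k=bl$ and $n=(2b+D)l$. On the big cell, the Pl\"ucker coordinates of $L_A$ are, up to sign, the minors of all sizes of the $k\times(n-k)$ matrix $A$, the empty minor being $1$. Order the monomials in the entries of $A$ lexicographically, reading the matrix row by row. Then the leading monomial of a minor is its main diagonal.

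Cut $A$ into $l\times l$ blocks. For each pair $(i,s)$ with $1\le i\le b$ and $1\le s\le D$, choose a square submatrix, possibly empty, of the block in position $(i,i+s)$. There are $\binom{2l}l$ choices for each pair. Let $\Delta_s$ be the minor of $A$ formed by all rows and columns chosen for the given $s$. Its main diagonal is the union of the main diagonals of the chosen submatrices. Hence the leading monomial of $\Delta_1\cdots\Delta_D$ is square-free and determines all the choices.

Reduction modulo the relations $x^q=x$, for the entries $x$ of $A$, replaces each monomial by one of its divisors. So it does not affect this leading term. Thus the products $\Delta_1\cdots\Delta_D$ are linearly independent as functions on the big cell. By \eqref{5.7},
\[
\dim\Pc\ge\binom{2l}l^{Db}>q^{tn}\ge\qb nt=\dim K^\perp.
\]
\end{proof}

{\bf Remark.} The simplest counterexample given by the proof has $q=5$, $t=2$, $k=3$ and $n=6$. Here $\lambda=(2,2,2)$, and the module $C$ is spanned by $(\pi_0\pi_3)^2$. The resulting function equals the Legendre symbol of $\det A$ on $L_A$ and vanishes outside the big cell. Divided by $5$ and regarded as a function with values in $\Q/\Z$, it satisfies all the John equations and is not a Radon transform.

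The hypothesis $t\ge2$ enters Lemma \ref{L5.1} through the ampleness of $\Lc^{t-1}$. The restrictions on $q$ in statement (3) come only from the choice of the weight \eqref{5.3}. Theorem \ref{Th2.2} does not decide whether $O=K$ in the following cases: $q=2$ and $t\ge2$; $q=3$ and $2\le t\le4$; $q=4$ and $2\le t\le3$. For larger $t$ with $q=3,4$, and for $(q,t)=(8,2)$, it leaves open the cases where $k$ or $n-k$ is small.

\begin{thebibliography}{KMP}

\bibitem[BS]{BS} M. Bardoe and P. Sin, The permutation modules for $GL(n+1,\mathbb F_q)$ acting on $\mathbb P^n(\mathbb F_q)$ and $\mathbb F_q^{n+1}$, {\it J. London Math. Soc.} 61 (2000), 58--80.

\bibitem[BDD]{BDD} A. Blokhuis, M. De Boeck and J. D'haeseleer, Cameron--Liebler sets of $k$-spaces in $PG(n,q)$, arXiv:1805.09539.

\bibitem[BK]{BK} M. Brion and S. Kumar, {\it Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

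\bibitem[CL]{CL} P. J. Cameron and R. A. Liebler, Tactical decompositions and orbits of projective groups, {\it Linear Algebra Appl.} 46 (1982), 91--102.

\bibitem[CSX]{CSX} D. B. Chandler, P. Sin and Q. Xiang, The invariant factors of the incidence matrices of points and subspaces in $PG(n,q)$ and $AG(n,q)$, {\it Trans. Amer. Math. Soc.} 358 (2006), 4935--4957.

\bibitem[Ch1]{Ch1} S. Cho, Minimal null designs of subspace lattice over finite fields, {\it Linear Algebra Appl.} 282 (1998), 199--220.

\bibitem[Ch2]{Ch2} S. Cho, On the support size of null designs of finite ranked posets, {\it Combinatorica} 19 (1999), 589--595.

\bibitem[FG]{FG} D. V. Feldman and E. L. Grinberg, Admissible complexes for the projective X-ray transform over a finite field, arXiv:1707.06695.

\bibitem[FY]{FY} A. Frumkin and A. Yakir, Rank of inclusion matrices and modular representation theory, {\it Israel J. Math.} 71 (1990), 309--320.

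\bibitem[Fu]{Fu} W. Fulton, A fixed point formula for varieties over finite fields, {\it Math. Scand.} 42 (1978), 189--196.

\bibitem[GLL]{GLL} R. L. Graham, S.-Y. R. Li and W.-C. W. Li, On the structure of $t$-designs, {\it SIAM J. Algebraic Discrete Methods} 1 (1980), 8--14.

\bibitem[GJ]{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, {\it J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem[Hu]{Hu} J. E. Humphreys, {\it Modular Representations of Finite Groups of Lie Type}, Cambridge University Press, 2006.

\bibitem[Jam]{Ja} G. D. James, {\it Representations of General Linear Groups}, Cambridge University Press, 1984.

\bibitem[Jan]{Jan} J. C. Jantzen, {\it Representations of Algebraic Groups}, 2nd ed., American Mathematical Society, 2003.

\bibitem[Jo]{Jo} F. John, The ultrahyperbolic differential equation with four independent variables, {\it Duke Math. J.} 4 (1938), 300--322.

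\bibitem[Ka]{Ka} W. M. Kantor, On incidence matrices of finite projective and affine spaces, {\it Math. Z.} 124 (1972), 315--318.

\bibitem[Ke]{Ke} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem[KSS]{KSS} P. Keevash, A. Sah and M. Sawhney, The existence of subspace designs, arXiv:2212.00870.

\bibitem[KS]{KS} V. P. Krishnan and V. A. Sharafutdinov, Ray transform on Sobolev spaces of symmetric tensor fields, II: Range characterization, arXiv preprint, 2024.

\bibitem[Kr]{Kr} D. S. Krotov, The minimum volume of subspace trades, {\it Discrete Math.} 340 (2017), 2723--2731.

\bibitem[KMP]{KMP} D. S. Krotov, I. Yu. Mogilnykh and V. N. Potapov, To the theory of $q$-ary Steiner and other-type trades, arXiv:1412.3792.

\bibitem[Se]{Se} J.-P. Serre, {\it Linear Representations of Finite Groups}, Springer, 1977.

\bibitem[Ta]{Ta} D. E. Taylor, {\it The Geometry of the Classical Groups}, Heldermann, 1992.

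\bibitem[W]{W} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, {\it Utilitas Math.} 4 (1973), 207--215.

\end{thebibliography}

\end{document}
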